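\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}

\title{Limits of $(\infty,d)$-categories along arbitrary truncations}
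\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozornova--Rovelli--Walde and Gepner--Heine proved that the limit of the categories of $(\infty,d)$-categories along localizations is a reflective localization of their limit along cores. We show that this remains true when the cores are replaced by arbitrary truncations, that is, by filtered-colimit-preserving retractions that create no new arrows up to dimension $d$.

We then prove a unicity theorem: if such a limit is generated under colimits by finite-dimensional categories, then it is the core-limit or the localization-limit. We also determine all limits that mix cores and localizations, construct a third limit, and show that neither the coinductively complete nor the $\omega$-complete $(\infty,\infty)$-categories form a limit of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

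\subsection{How many limits are there?}

Write $\Cat_d$ for the $(\infty,1)$-category of $(\infty,d)$-categories. Every sequence $T$ of retractions $T_d\colon\Cat_{d+1}\to\Cat_d$ of the inclusions proposes a definition of $(\infty,\infty)$-categories, namely
\[
\Cat^T:=\lim\bigl(\cdots\to\Cat_2\xrightarrow{T_1}\Cat_1\xrightarrow{T_0}\Cat_0\bigr).
\]
The usual choices are the two adjoints of the inclusion. The cores $R_d$ give a limit $\Cat^R$, and the localizations $L_d$ give a limit $\Cat^L$. The main theorem of Ozornova, Rovelli and Walde \cite{ORW}, also obtained by Gepner and Heine \cite{GH}, provides a reflective localization
\[
L\colon\Cat^R\rightleftarrows\Cat^L : R.
\]
It inverts exactly the \emph{weakly $\infty$-surjective} maps: those $f=(f_d)_d$ for which $L_nf_{n+1}$ is $n$-surjective for every $n$.

There are many other ways to get rid of the $(d+1)$-arrows. One can alternate between cores and localizations, a possibility that is mentioned but not pursued in \cite[\S1.2]{ORW}. One can also invert some arrows and discard the rest, and the choice may depend on the surrounding category. We treat all of these at once. Call $T_d\colon\Cat_{d+1}\to\Cat_d$ a \emph{truncation} if
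\begin{itemize}
\item it restricts to the identity on $\Cat_d$,
\item it preserves filtered colimits, and
\item the map $R_dC\simeq T_dR_dC\to T_dC$ is $d$-surjective for every $C$.
\end{itemize}
A truncation need not have an adjoint, preserve products or commute with forming hom-categories. No relation is imposed between the truncations for different $d$.

\subsection{The comparison for an arbitrary tower}

Our first result contains the theorem of \cite{ORW} as the case $T_d=R_d$.

\begin{introthm}[Proposition~\ref{prop:adjunctions} and Theorem~\ref{thm:localization}]\label{thmA}
For every tower of truncations $T$, the category $\Cat^T$ is presentable, and $L$ is a composite of left adjoints
\[
\Cat^R\xrightarrow{\ P\ }\Cat^T\xrightarrow{\ \Lambda\ }\Cat^L
\]
that fix the finite-dimensional categories. The functor $\Lambda$ is a reflective localization that inverts precisely the weakly $\infty$-surjective maps.
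\end{introthm}

The surjectivity condition on the $T_d$ cannot be omitted; see Example~\ref{ex:junk}.

\subsection{Unicity of the two limits}

One may instead try to replace the localizations in the theorem of \cite{ORW}, and ask when $P$ is a reflective localization. Our main result says that no new limit arises in this way, even under a much weaker requirement. The anima of \emph{$k$-arrows} of $Y\in\Cat^T$ is the anima of maps from the $k$-globe to $Y$.

\begin{introthm}[Theorem~\ref{thm:unicity}]\label{thmB}
For a tower of truncations $T$, the following are equivalent:
\begin{enumerate}
\item The animae of $k$-arrows, for $k\geq0$, jointly detect equivalences in $\Cat^T$.
\item The finite-dimensional categories generate $\Cat^T$ under colimits.
\item The functor $P\colon\Cat^R\to\Cat^T$ is a reflective localization.
\item One of $P\colon\Cat^R\to\Cat^T$ and $\Lambda\colon\Cat^T\to\Cat^L$ is an equivalence.
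\end{enumerate}
\end{introthm}

Here is the idea of the proof. Suppose that $T_j$ makes some non-invertible $j$-arrow invertible. We know nothing about the category in which this happens, so we first transfer the phenomenon to a scalar in a symmetric monoidal category. By attaching this scalar to the $j$-arrows of another category, we force $T_j$ to invert them while barely changing the lower cores. If this is possible for infinitely many $j$, then the inversion can be postponed forever. The result is a map in $\Cat^T$ that is an equivalence on arrows of every dimension. Invertibility of such maps implies coinductive completeness, and a compactness argument closes the remaining gap to $\Cat^L$.

For a natural family of towers, we determine exactly when the limit is $\Cat^L$. An \emph{absolute class} is a class of arrows in ordinary categories that contains the isomorphisms and is preserved by composition and by all functors.

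\begin{introthm}[Theorem~\ref{thm:mixed} and Corollary~\ref{cor:words}]\label{thmC}
Let $T_d$ invert the $(d+1)$-arrows in a finitary absolute class $W_d$ and discard the others. Then $\Lambda$ is an equivalence if and only if infinitely many $W_d$ contain an arrow joining the two objects of the free category on $0\rightleftarrows1$.

In particular, a tower with $T_d\in\{L_d,R_d\}$ has limit $\Cat^L$ if it contains infinitely many localizations, and $\Cat^R$ otherwise.
\end{introthm}

We also show that the intermediate localizations $\Cat^\omega$ and $\Cat^\coind$ of \cite{ORW} are not the limit of any tower of filtered-colimit-preserving retractions (Corollary~\ref{cor:nogo}). The table collects our examples.

\begin{center}
\begin{tabular}{l||c|c|c}
tower & limit & $P$ localization & $\Lambda$ localization\\
\hline\hline
cores, finitely many localizations & $\Cat^R$ & yes & yes\\
cores, infinitely many localizations & $\Cat^L$ & yes & yes\\
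inverting split monos (Example~\ref{ex:split}) & neither & no & yes\\
non-truncations of Example~\ref{ex:junk} & neither & no & no
\end{tabular}
\end{center}

\begin{remark}
Besides \cite{ORW,GH}, the two standard limits are considered by Goldthorpe \cite{Gol}, by Henry and Loubaton \cite{HL} in a semi-strict setting, and in \cite{ORW2}, which gives criteria for recognizing them. We rely throughout on the calculus of $n$-surjections and the results on coinductive isomorphisms from \cite{ORW}.

Some further ideas are borrowed. Generation by globes is part of the unicity theorem of Barwick and Schommer-Pries \cite{BSP} in finite dimension. Lemma~\ref{lem:lax} is a variant of the Ad\'amek-style construction of fixed points in \cite{Gol}. Delooping by module categories, as in Lemma~\ref{lem:deloop}, follows Stefanich \cite{Ste}. Proposition~\ref{prop:finitary} is modelled on the countable saturation of reduced products \cite{JO}.
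\end{remark}

\section{Preliminaries}

\subsection{Conventions}\label{sec:conventions}

We work classically, with the axiom of choice. As in \cite{ORW}, \emph{category} means $(\infty,1)$-category and \emph{$d$-category} means $(\infty,d)$-category. An \emph{$\infty$-category} is an object of $\Cat^R$. A functor is \emph{finitary} if it preserves filtered colimits. The homotopy category of a category $D$ is denoted $hD$.

Each $\Cat_d$ is a full subcategory of $\Cat^R$, with reflector $L_d$ and coreflector $R_d$, and $X\simeq\colim_nR_nX$ for every $X$. The union of the $\Cat_d$ is the category $\Cat_{<\infty}$ of \emph{finite-dimensional} $\infty$-categories. We write $\Sigma$ for the categorical suspension, $\G_k=\Sigma^k*$ for the $k$-globe and $\Mor_kX=\Map(\G_k,X)$. For parallel arrows $x,y$ we write $X(x,y)$ for their hom-$\infty$-category. Composition along $i$-dimensional boundaries is denoted $\circ_i$.

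We use some standard consequences of the description of $\infty$-categories as complete Segal $\Theta$-animae \cite{Rez,Lou}.
\begin{itemize}
\item The functors $\Mor_k$ preserve limits and filtered colimits, and they jointly detect equivalences. The invertible $k$-arrows form the subanima $\Mor_{k-1}X\subseteq\Mor_kX$.
\item Hence $\Cat^R$ and each $\Cat_d$ are compactly generated, and the $R_d$ are finitary. Compact objects are built from globes by finite colimits and retracts, so they are finite-dimensional.
\item Let $j\geq1$, and let $\mathcal W\subseteq\Mor_jX$ be a subanima that contains the invertible arrows and is closed under $\circ_0,\dots,\circ_{j-1}$. There is a subobject $X^{\mathcal W}\subseteq X$ through which a functor factors if and only if it sends all $j$-arrows into $\mathcal W$. It contains all arrows of dimension less than $j$, the $j$-arrows in $\mathcal W$, and all higher arrows between these.
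\end{itemize}

\subsection{Surjectivity}

A map is \emph{$n$-surjective} if every lifting problem of $\partial\G_k\to\G_k$ against it, with $k\leq n$, has a solution. It is \emph{$\infty$-surjective} if this holds for all $n$. For animae, $n$-surjective means $n$-connected in the classical sense. A map is \emph{$(n+1)$-fully faithful} if it induces equivalences on the hom-$\infty$-categories between parallel $n$-arrows. Evidently $n$-surjective maps are closed under composition, products and base change.

\begin{proposition}[{\cite[\S2.4, \S3, \S4.2, \S5.1]{ORW}}]\label{prop:surj}
\leavevmode
\begin{enumerate}
\item The $n$-surjective maps are closed under colimits and cobase change. In $\Cat_d$ they are closed under countable composition, of direct and of inverse sequences. Suspension preserves $\infty$-surjective maps.
\item An $n$-surjective map is surjective on $k$-arrows and on parallel pairs of $k$-arrows for $k\leq n$. An $\infty$-surjective map of $d$-categories is an equivalence.
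\item For finite-dimensional $C$, the maps $R_dC\to C\to L_dC$ are $d$-surjective, and $(L_dC)(x,y)\simeq L_0(C(x,y))$ for parallel $(d-1)$-arrows $x,y$ of $C$. On $\Cat_{<\infty}$, the functor $L_d$ preserves $n$-surjective maps for all $n$. The functor $R_d$ preserves them for $n\leq d$.
\item Let $gf$ be $n$-surjective. If $f$ is $(n-1)$-surjective, then $g$ is $n$-surjective \emph{(easy cancellation)}. If $g$ is $(n+1)$-surjective and $f,g$ are maps of $n$-categories, then $f$ is $n$-surjective \emph{(hard cancellation)}.
\item Every map factors as an $n$-surjective map followed by an $(n+1)$-fully faithful map \emph{(see also \cite[Theorem 5.3.7]{LMRSW})}.
\end{enumerate}
\end{proposition}

We will often use these facts without comment.

\begin{lemma}\label{lem:cells}
Let $F$ be an $\infty$-category and $j\geq0$. There is a $j$-surjective map $N^j\to F$, where $N^{-1}=\emptyset$ and each $N^k$ arises from $N^{k-1}$ by attaching a set of $k$-globes along their boundaries.
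\end{lemma}

\begin{proof}
Given a $(k-1)$-surjective map $N^{k-1}\to F$, attach one globe for each equivalence class of lifting problems of $\partial\G_k\to\G_k$ against it. The map $N^{k-1}\to N^k$ is $(k-1)$-surjective by cobase change, hence so is $N^k\to F$ by easy cancellation. Every parallel pair of $(k-1)$-arrows of $N^k$ comes from $N^{k-1}$, so $N^k\to F$ is $k$-surjective.
\end{proof}

\subsection{Invertibility}

Say that an arrow $f$ is \emph{invertible up to} a class $K$ if there are arrows $g_+,g_-$ and arrows $\id\to g_+f$ and $fg_-\to\id$ in $K$. All arrows are \emph{$0$-invertible}, and an arrow is \emph{$(n+1)$-invertible} if it is invertible up to $n$-invertible arrows. The \emph{coinductive isomorphisms} form the largest class $K$ whose members are invertible up to $K$.

The full subcategory $\Cat^\coind\subseteq\Cat^R$ consists of the \emph{coinductively complete} objects, in which every coinductive isomorphism is invertible. The full subcategory $\Cat^\omega$ consists of those in which every arrow that is $n$-invertible for all $n$ is invertible. A map $f$ is \emph{$\infty$-surjective up to $K$} if for every $k\geq 0$ and every $k$-arrow $g\colon fx\to fy$ there are $g'\colon x\to y$ and an arrow $fg'\to g$ in $K$. For $k=0$ this is a condition on objects.

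\begin{theorem}[{\cite[\S4.2, \S\S5.3--5.5]{ORW}}]\label{thm:ORW}
\leavevmode
\begin{enumerate}
\item The functor $L=(L_d)_d\colon\Cat^R\to\Cat^L$ has a fully faithful right adjoint $R$. It inverts exactly the maps that, for every $n$, are $\infty$-surjective up to $n$-invertible arrows.
\item The subcategory $\Cat^\coind$ is reflective. Its reflector $L_\coind$ inverts exactly the maps that are $\infty$-surjective up to coinductive isomorphisms.
\item There is an $\infty$-category $E$ with a non-invertible $1$-arrow $u\colon0\to1$ such that $E\to*$ is $\infty$-surjective. The coinductive isomorphisms of dimension $r+1$ in $X$ are the images of $\Sigma^ru$ under the maps $\Sigma^rE\to X$.
\item Identifying $\Cat^L$ with the image of $R$, we have $\Cat^L\subsetneq\Cat^\omega\subsetneq\Cat^\coind\subsetneq\Cat^R$.
\end{enumerate}
\end{theorem}

\subsection{Tight maps}

\begin{definition}
Let $n\geq1$. A map of $\infty$-categories is \emph{$n$-tight} if it is $n$-surjective and reflects invertibility of $n$-arrows.
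\end{definition}

\begin{lemma}\label{lem:tight}
\leavevmode
\begin{enumerate}
\item An $n$-tight map is $k$-tight for $1\leq k\leq n$. The $n$-tight maps are stable under composition, base change, filtered colimits and all core functors $R_d$.
\item For each compact $K$ there is $c(K)\geq1$ such that $\Map(K,p)$ is $(n-c(K))$-surjective whenever $p$ is $n$-tight and $n\geq c(K)$. In particular, such a map $p$ has a section if its target is $K$.
\item Let $(p_i)_i$ be a map of inverse sequences such that $p_i$ is $n_i$-tight and $n_i\to\infty$. Then $\lim_ip_i$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be a $k$-arrow with invertible image, where $k<n$. Lift the inverse to an arrow $g$, and lift the witnessing isomorphisms to arrows $\id\to gf$ and $fg\to\id$. These are invertible by downward induction on $k$, so $f$ is invertible. Thus lifts of invertible arrows of dimension at most $n$ are invertible, which gives stability under cores. The other stability properties hold because the $\Mor_k$ preserve pullbacks and filtered colimits.

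(2) Let $p\colon X\to X'$ be $n$-tight. By (1), $\Mor_0p=R_0p$ is $n$-surjective. The fibers of $\Mor_kX\to R_0X\times R_0X$ are the animae $\Mor_{k-1}X(x,y)$, and for $n\geq2$ the map $p$ is $(n-1)$-tight on homs. By induction, $\Mor_kp$ is $(n-k)$-surjective for $k<n$. This proves the claim for globes. It holds for $\emptyset$ and passes to retracts. It passes to pushouts because a pullback of three $m$-surjective maps of animae is $(m-1)$-surjective.

(3) By (2), each fiber of $\Mor_k(\lim_ip_i)$ is the limit of a tower of animae whose connectivities tend to infinity. It is contractible by the Milnor sequence.
\end{proof}

\section{Towers}

\subsection{Towers of retractions}

\begin{definition}\label{def:tower}
A \emph{tower of retractions} $T$ is a sequence of finitary functors $T_d\colon\Cat_{d+1}\to\Cat_d$ with identifications $T_d|_{\Cat_d}\simeq\id$. Applying $T_d$ to $R_dC\to C\to L_dC$ gives natural maps
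\[
R_dC\xrightarrow{\ \gamma\ }T_dC\xrightarrow{\ \delta\ }L_dC.
\]
We call $T$ a \emph{tower of truncations} if $\gamma$ is $d$-surjective for all $d$ and $C$. In that case $\delta$ is also $d$-surjective, by easy cancellation.
\end{definition}

Fix a tower of retractions. An object $Y\in\Cat^T$ is a sequence of $d$-categories $Y_d$ with equivalences $Y_d\simeq T_dY_{d+1}$. Filtered colimits in $\Cat^T$ are computed levelwise.

\begin{construction}
For an $\infty$-category $X$ put
\[
P_dX:=\colim_{n\geq d}\,T_dT_{d+1}\cdots T_{n-1}R_nX .
\]
The functor $P_d\colon\Cat^R\to\Cat_d$ is finitary, and for $n\geq d$ it restricts to $T_d\cdots T_{n-1}$ on $\Cat_n$. Since $T_dP_{d+1}\simeq P_d$, we obtain a finitary functor $P=(P_d)_d\colon\Cat^R\to\Cat^T$. We also write $\gamma$ for the natural map $R_dX\simeq P_dR_dX\to P_dX$.
\end{construction}

\begin{lemma}\label{lem:adjoints}
The restriction $P\colon\Cat_n\to\Cat^T$ is fully faithful. It has right and left adjoints
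\[
\Gamma_nY=\lim_{d\geq n}R_nY_d,\qquad\Lambda_nY=\colim_{d\geq n}L_nY_d,
\]
with transition maps $R_n\gamma$ and $L_n\delta$, respectively.
\end{lemma}

\begin{proof}
Let $K\in\Cat_n$. Then $\Map(PK,Y)\simeq\lim_{d\geq n}\Map(K,Y_d)$, where the transition maps apply $T_d$. A map $K\to Y_{d+1}$ factors uniquely through $R_dY_{d+1}$, and applying $T_d$ amounts to composing this factorization with $\gamma$. This gives $\Gamma_n$. The formula for $\Lambda_n$ is dual. Full faithfulness follows from $\Gamma_nPK\simeq K$.
\end{proof}

A \emph{lax object} $V$ is a sequence of $d$-categories $V_d$ with maps $\sigma_d\colon V_d\to T_dV_{d+1}$ that need not be invertible. Formally, lax objects are the sections of the cartesian fibration over $\omega$ classified by $T$, and $\Cat^T$ is the full subcategory of cartesian sections. The anima $\Map(V,V')$ is the limit of the zigzag
\[
\Map(V_0,V'_0)\to\Map(V_0,T_0V'_1)\leftarrow\Map(V_1,V'_1)\to\Map(V_1,T_1V'_2)\leftarrow\cdots.
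\]
This shows that lax objects have all colimits, computed levelwise. For $Y\in\Cat^T$ it also gives
\begin{equation}\label{eq:lax}
\Map(V,Y)\simeq\lim_d\Map(V_d,Y_d),\quad\text{with transition maps }g\mapsto T_d(g)\circ\sigma_d .
\end{equation}

\begin{lemma}\label{lem:lax}
The subcategory $\Cat^T$ is reflective in the category of lax objects.
\end{lemma}

\begin{proof}
Let $V^{[n]}$ be the lax object that agrees with $V$ in degrees $d\geq n$ and equals $P_dV_n$ in degrees $d\leq n$. The maps $\sigma_n$ induce a sequence $V=V^{[0]}\to V^{[1]}\to\cdots$; let $\overline V$ be its colimit. The $d$-th structure map of $V^{[n]}$ is invertible for $n>d$, and $T_d$ is finitary, so $\overline V\in\Cat^T$. Each $V^{[n]}\to V^{[n+1]}$ is invertible in all large degrees. By \eqref{eq:lax}, we get $\Map(\overline V,Y)\simeq\Map(V,Y)$ for $Y\in\Cat^T$.
\end{proof}

\begin{proposition}\label{prop:adjunctions}
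The category $\Cat^T$ is presentable, and there are adjunctions
\[
P\colon\Cat^R\rightleftarrows\Cat^T:\Gamma,\qquad\Lambda\colon\Cat^T\rightleftarrows\Cat^L:\rho
\]
whose composite is $L\dashv R$. Here $\Gamma=(\Gamma_n)_n$ and $\Lambda=(\Lambda_n)_n$.
\end{proposition}

\begin{proof}
The category $\Cat^T$ is cocomplete by Lemma~\ref{lem:lax}. It is accessible as a limit of accessible categories along accessible functors \cite[Proposition 5.4.7.3]{HTT}.

Uniqueness of adjoints gives $R_n\Gamma_{n+1}\simeq\Gamma_n$ and $L_n\Lambda_{n+1}\simeq\Lambda_n$, which defines $\Gamma$ and $\Lambda$. We have
\[
\Map(PX,Y)\simeq\lim_n\Map(R_nX,\Gamma_nY)\simeq\Map(X,\Gamma Y).
\]
The functor $\Lambda$ preserves colimits, since each $\Lambda_n$ does and colimits in $\Cat^L$ are levelwise. So it has a right adjoint $\rho$. Finally, $\Gamma P$ is the identity on $\Cat_{<\infty}$. Hence $\Lambda_nP$ is left adjoint to the inclusion $\Cat_n\subseteq\Cat^R$, compatibly in $n$, and $\Lambda P\simeq L$.
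\end{proof}

\subsection{Towers of truncations}

\begin{lemma}\label{lem:projections}
Let $T$ be a tower of truncations, $X\in\Cat^R$, $Y\in\Cat^T$ and $d\geq n$. The following maps are $d$-surjective:
\[
\gamma\colon R_dX\to P_dX,\qquad\Gamma_dY\to Y_d,\qquad L_nY_d\to\Lambda_nY.
\]
\end{lemma}

\begin{proof}
For $X\in\Cat_m$ with $m>d$, the first map is the composite
\begin{equation}\label{eq:gamma}
R_dX\to R_dP_{m-1}X\to\cdots\to R_dP_{d+1}X\to P_dX
\end{equation}
of the $d$-cores of the maps $\gamma$ for $T_{m-1},\dots,T_d$. For general $X$ it is a filtered colimit of such composites. The other two maps are countable compositions of maps $R_d\gamma$ and $L_n\delta$, respectively, where $\gamma$ and $\delta$ belong to $T_e$ for $e\geq d$. All these constituents are $d$-surjective.
\end{proof}

\begin{theorem}\label{thm:localization}
Let $T$ be a tower of truncations.
\begin{enumerate}
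\item The functor $\Lambda$ inverts the counit $P\Gamma\to\id$. In particular, $\Lambda\simeq L\Gamma$.
\item The right adjoint $\rho\colon\Cat^L\to\Cat^T$ is fully faithful.
\item The functor $\Lambda$ inverts $f\colon Y\to Y'$ if and only if $L_nf_{n+1}$ is $n$-surjective for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The counit at $Y$ is the colimit over $d$ of the maps $P\Gamma_dY\to Y$. The $d$-th component of this map is the projection $\Gamma_dY\to Y_d$. For $d\geq n$, its image under $\Lambda_n$ is therefore the composite $L_n\Gamma_dY\to L_nY_d\to\Lambda_nY$, which is $d$-surjective by Lemma~\ref{lem:projections}. The colimit over $d$ is thus an $\infty$-surjective map of $n$-categories, hence an equivalence.

(2) The counit of $L\dashv R$ is the composite $\Lambda P\Gamma\rho\to\Lambda\rho\to\id$. It is invertible by Theorem~\ref{thm:ORW}, and the first map is invertible by (1). So the second map is invertible.

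(3) The maps $L_nY_{n+1}\to\Lambda_nY$ and $L_nY'_{n+1}\to\Lambda_nY'$ are $(n+1)$-surjective. By the two cancellation properties, $L_nf_{n+1}$ is $n$-surjective if and only if $\Lambda_nf$ is. This certainly holds if $\Lambda f$ is invertible. Conversely, if it holds for all $n$, then $\Lambda_mf\simeq L_m\Lambda_nf$ is $n$-surjective for all $n\geq m$, hence an equivalence.
\end{proof}

The theorem fails for general towers of retractions.

\begin{example}\label{ex:junk}
Let $J_dC$ be the pointed set obtained from $\pi_0\Mor_{d+1}C\sqcup\{*\}$ by identifying all invertible arrows with $*$. Then $T_dC:=L_dC\times J_dC$ defines a tower of retractions. We claim that $\Lambda$ is not a localization.

The formula of Lemma~\ref{lem:adjoints} defines $\Lambda V$ for every lax object $V$, and $\Lambda V\simeq\Lambda\overline V$ by the construction of $\overline V$. An element of $\pi_0\Lambda_0V$ is a germ of a compatible sequence of components of the $V_d$. Applying the second coordinates $V_d\to J_dV_{d+1}$ of the structure maps gives a natural map
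\[
\theta_V\colon\pi_0\Lambda_0V\longrightarrow\colim_N\prod_{d\geq N}J_d(\Lambda_{d+1}V).
\]
Its source and target are functors of $\Lambda V$. If $\Lambda\colon\Cat^T\to\Cat^L$ were a localization, then $\theta$ would descend to a natural transformation on $\Cat^L$. For $Z\in\Cat^L$, each element of $\pi_0Z_0$ comes from a map $*\to Z$, by Lemma~\ref{lem:projections} for the tower of localizations. So $\theta$ would always be constant at the base point.

Now take $V_d=R_d\G_\infty$, where $\G_\infty=\colim_n\partial\G_n$. Let $\sigma_d$ be the canonical map in the first coordinate, and constant at a non-identity $(d+1)$-arrow in the second. This arrow stays non-invertible in $\Lambda_{d+1}V=L_{d+1}\G_\infty$, as the fold map $\G_\infty\to\G_{d+1}$ shows. Hence $\theta_{\overline V}$ is not constant at the base point.
\end{example}

\section{Unicity}

In this section $T$ is a tower of truncations, unless stated otherwise. We call $T_d$ \emph{tight} if $\gamma\colon R_dC\to T_dC$ is $d$-tight for every $C$. The proof of Theorem~\ref{thmB} splits into two cases, of which the first is short.

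\begin{proposition}\label{prop:tight}
If all but finitely many $T_d$ are tight, then $P$ is fully faithful.
\end{proposition}

\begin{proof}
For large $d$, all maps in \eqref{eq:gamma} are $d$-tight by Lemma~\ref{lem:tight}(1). Hence so are $R_dX\to P_dX$ and its cores, for every $\infty$-category $X$. The $n$-core of the unit $X\to\Gamma PX$ is the limit over $d$ of the maps $R_nX\to R_nP_dX$. It is an equivalence by Lemma~\ref{lem:tight}(3).
\end{proof}

\subsection{Scalars}

For a symmetric monoidal $(j+1)$-category $M$ with unit $\one$, put $\Omega M=M(\one,\one)$. A \emph{scalar} is an object $\lambda$ of $\Omega^jM$, regarded as a $j$-arrow of $M$. The functoriality of $\otimes$ gives
\begin{equation}\label{eq:central}
(\lambda\otimes\beta)\circ_i\beta'\simeq\lambda\otimes(\beta\circ_i\beta')\simeq\beta\circ_i(\lambda\otimes\beta')
\end{equation}
for $i<j$ and all $j$-arrows $\beta,\beta'$ for which $\beta\circ_i\beta'$ is defined.

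\begin{lemma}\label{lem:deloop}
Let $A$ be a symmetric monoidal $n$-category, $C$ an $(n+1)$-category with objects $x,y$, and $\phi\colon C(x,y)\to A$ a functor. There are
\begin{itemize}
\item a symmetric monoidal $(n+1)$-category $M$ with a monoidal equivalence $\Omega M\simeq A$, such that $\one$ is a retract of every object of $M$, and
\item a functor $\Phi\colon C\to M$ and $1$-arrows $q\colon\one\to\Phi x$ and $p\colon\Phi y\to\one$ with $p\circ\Phi(-)\circ q\simeq\phi$.
\end{itemize}
\end{lemma}

\begin{proof}[Construction]
Put $\mathcal V=\Cat_n$. By \cite[\S3]{Ste}, the passage from presentable $\mathcal V$-modules to $\mathcal V$-enriched categories is a lax symmetric monoidal functor. Thus $\mathcal V$ and $\Mod_A(\mathcal V)$ are large symmetric monoidal $(n+1)$-categories, and the free module functor $D\mapsto A\times D$ is a symmetric monoidal functor between them. The hom-$n$-category from the unit $A$ to a module is the underlying $n$-category of that module. In particular, the endomorphism algebra of the unit is $A$.

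Let $C(x,-)_+\colon C\to\mathcal V$ be the coproduct of the corepresentable functor \cite{Hin} and the constant functor $*$. Set $\Phi=A\times C(x,-)_+$, and let $M$ be the full subcategory of $\Mod_A(\mathcal V)$ on the finite tensor products of the objects $\Phi z$. Each of these is free on a nonempty $n$-category, so it has $A$ as a retract.

Let $q$ be induced by $\id_x\colon*\to C(x,x)_+$. Let $p$ be the module map adjoint to any extension of $\phi$ to $C(x,y)_+$. Then $\Phi(-)\circ q\colon C(x,y)\to A\times C(x,y)_+$ is the functor $f\mapsto(\one,f)$, and its composite with $p$ is $\phi$.
\end{proof}

\begin{proposition}\label{prop:scalar}
Let $j\geq2$, and assume that $T_j$ is not tight. There are a symmetric monoidal $(j+1)$-category $M$ and a scalar $\lambda$ such that
\begin{enumerate}
\item $\gamma(\lambda)$ is invertible in $T_jM$, and
\item no $j$-arrow of the form $\lambda\otimes\beta$ is invertible in $M$.
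\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $(j+1)$-category $C$ with a non-invertible $j$-arrow $f$ such that $\gamma f$ is invertible. Lift the inverse of $\gamma f$ to an arrow $g$ of $C$. At least one of $gf$ and $fg$ is not isomorphic to the identity; call it $e\colon x\to x$. Then $\gamma e\simeq\gamma\,\id_x$ as parallel arrows, but $e$ is not isomorphic to the unit $\id_x$ of the monoidal category $D=C(x,x)$.

The objects $e$ and $\id_x$ cannot be retracts of each other in $hD$. Otherwise there would be split monomorphisms $\id_x\to e\to\id_x$. Their composite would be left invertible in the endomorphism monoid of the unit, which is commutative by the Eckmann--Hilton argument, and so would be invertible. Then $e\to\id_x$ would be split epic as well as split monic, hence invertible. We may therefore write $\{e,\id_x\}=\{a,b\}$, where $b$ is not a retract of $a$.

For $z\in D$, let $\phi_0(z)$ be the quotient of $hD(b,z)\sqcup\{*\}$ that identifies all maps factoring through $a$ with $*$. This defines a functor $\phi_0\colon D\to A_0$, where $A_0$ is a small full subcategory of sets that is closed under finite products. The set $\phi_0(a)$ is a singleton, while $\lambda:=\phi_0(b)$ contains the distinct elements $*$ and $\id_b$.

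Let $C=C_j,C_{j-1},\dots,C_0=D$ be the chain of hom-categories leading from $C$ to $D$. Applying Lemma~\ref{lem:deloop} repeatedly, we obtain symmetric monoidal $(i+1)$-categories $A_i$ with $\Omega A_i\simeq A_{i-1}$, and functors $\phi_i\colon C_i\to A_i$ with $p_i\circ\phi_i(-)\circ q_i\simeq\phi_{i-1}$. Put $M=A_j$, so that $\lambda$ is a scalar of $M$.

(1) We claim that a functor $\Psi\colon R_iA_i\to Z$ that identifies the parallel $i$-arrows $\phi_ia$ and $\phi_ib$ also identifies $\lambda$ with the unit scalar. For $i=0$ this is a tautology. For $i>0$, the functor $\Psi$ identifies $p_i\circ\phi_ia\circ q_i$ with $p_i\circ\phi_ib\circ q_i$. So the induction hypothesis applies to the induced functor $R_{i-1}A_{i-1}\to Z(\Psi\one,\Psi\one)$, and the claim follows. By naturality of $\gamma$ along $\phi_j$, the claim applies to $\gamma\colon R_jM\to T_jM$.

(2) Suppose that $\lambda\otimes\beta$ is invertible for an $i$-arrow $\beta$ of $A_i$. If $i\geq2$, whisker it with $1$-arrows from and to $\one$. By \eqref{eq:central}, this produces the same situation in $A_{i-1}$. So we may assume $i=1$. After composing with the inverse, we may assume that $\lambda\otimes\beta$ is the identity of an object $z$. Conjugating by a retraction $\one\to z\to\one$ gives a set $\beta'$ such that $\lambda\times\beta'$ is a singleton. This is impossible, since $\lambda$ has at least two elements.
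\end{proof}

\subsection{Splitting $\infty$-surjections}

The next lemma replaces an $\infty$-surjection by a tight one, in such a way that $T_j$ recovers the old target as a retract of the new one.

\begin{lemma}\label{lem:step}
Let $p\colon F\to Z$ be $\infty$-surjective with $Z$ compact. For every sufficiently large $j$ such that $T_j$ is not tight, there is a commutative square
\[
\begin{tikzcd}
F'\ar[r]\ar[d,"p'"']&F\ar[d,"p"]\\
Z'\ar[r,"q"]&Z
\end{tikzcd}
\]
in which $Z'$ is a compact $(j+1)$-category, $p'$ is $\infty$-surjective and $j$-tight, and the map $T_jq\colon T_jZ'\to T_jZ\simeq Z$ has a section.
\end{lemma}

\begin{proof}
Assume $j\geq\max(2,c(Z))$ and $Z\in\Cat_{j-1}$. Take $M$ and $\lambda$ from Proposition~\ref{prop:scalar}.

\emph{Step 1: a tight map.} Let $\mathcal W$ consist of the $j$-arrows $(\beta,h)$ of $M\times F$ such that $h$ is invertible or $\beta$ is of the form $\lambda\otimes\beta'$. It contains the invertible arrows, and it is closed under all compositions by \eqref{eq:central}. Put $U=(M\times F)^{\mathcal W}$, and factor the restriction of $\id\times p$ as
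\[
U\xrightarrow{\ \pi\ }X\longrightarrow M\times Z,
\]
where $\pi$ is $j$-surjective and the second map is $(j+1)$-fully faithful. Then $X$ is a $(j+1)$-category, because $M\times Z$ is one. On hom-$\infty$-categories between parallel $j$-arrows, $\pi$ agrees with $\id\times p$. Hence $\pi$ is $\infty$-surjective.

Let $(\beta,h)\in\mathcal W$ have invertible image in $X$. Then $\beta$ is invertible, so it is not of the form $\lambda\otimes\beta'$. Hence $h$ is invertible too. This shows that $\pi$ is $j$-tight.

\emph{Step 2: for every $j$-arrow $h\colon x\to y$ of $F$, the arrow $\gamma\pi(\lambda,h)$ of $T_jX$ is invertible.} Since $Z$ is a $(j-1)$-category, $ph$ is invertible. Lift its inverse to $h'\colon y\to x$. The parallel arrows
\[
(\lambda,h')\circ(\lambda,h)=(\lambda^2,h'h)\qquad\text{and}\qquad(\lambda^2,\id_x)
\]
of $U$ become isomorphic in $M\times Z$, and therefore already in $X$.

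Let $o$ be the $0$-source of $x$. The functor $M\simeq M\times\{o\}\to M\times F$ factors through $U$. By naturality of $\gamma$ along the resulting functor $M\to X$, the arrow $(\lambda^2,\id^j_o)$ becomes invertible in $T_jX$. So does its whiskering
\[
(\lambda^2,\id_x)\simeq(\id^j_\one,\id_x)\circ_0(\lambda^2,\id^j_o).
\]
Thus $\gamma\pi(\lambda,h)$ has a left inverse. The same argument for $hh'$ gives a right inverse.

\emph{Step 3: the map $T_jX\to Z$ has a section.} Take a $j$-surjective map $N=N^j\to F$ as in Lemma~\ref{lem:cells}. Define $N\to M$ by collapsing $N^{j-1}$ to $\one$ and sending each attached $j$-globe to $\lambda$. The resulting map $N\to M\times F$ factors through the subobject $U$, since it does so on $N^{j-1}$ and on each attached globe. As $N$ is a $j$-category, we obtain a map
\[
N\to R_jX\xrightarrow{\ \gamma\ }T_jX.
\]
By Step 2, it lands in the subobject $R_{j-1}T_jX$ on each attached $j$-globe. It does so on $N^{j-1}$ as well, and hence on $N$. It therefore factors through $L_{j-1}N$.

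The composite $L_{j-1}N\to T_jX\to Z$ is obtained by applying $L_{j-1}$ to the $j$-surjective map $N\to F\to Z$, so it is $j$-surjective. It is $j$-tight because all $j$-arrows of its source are invertible. By Lemma~\ref{lem:tight}(2) it has a section, which yields a section $s\colon Z\to T_jX$.

\emph{Step 4: compactness.} Write $X$ as a filtered colimit of compact $(j+1)$-categories. Since $T_j$ is finitary and $Z$ is compact, $s$ factors through $T_jZ'$ for one of its terms $Z'\to X$. Let $q$ be the composite $Z'\to X\to Z$. Let $p'\colon F'=U\times_XZ'\to Z'$ be the base change of $\pi$, and map $F'$ to $F$ through $U$.
\end{proof}

\begin{proposition}\label{prop:split}
Assume that $\Gamma$ is conservative and that infinitely many $T_j$ are not tight. If $p\colon F\to Z$ is $\infty$-surjective and $Z$ is compact, then $P_dp$ has a section for every $d$.
\end{proposition}

\begin{proof}
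Iterating Lemma~\ref{lem:step} gives integers $d\leq j_0<j_1<\cdots$ and a diagram
\[
\begin{tikzcd}
\cdots\ar[r]&F^2\ar[r]\ar[d,"p^2"]&F^1\ar[r]\ar[d,"p^1"]&F^0\ar[d,"p^0=p"]\\
\cdots\ar[r]&Z^2\ar[r,"q_1"]&Z^1\ar[r,"q_0"]&Z^0 .
\end{tikzcd}
\]
Here $Z^i\in\Cat_{j_i}$ and $Z^{i+1}\in\Cat_{j_i+1}$, the map $p^{i+1}$ is $j_i$-tight, and $T_{j_i}q_i$ has a section $s_i\colon Z^i\to T_{j_i}Z^{i+1}$. Taking limits in the presentable category $\Cat^T$, we get a map
\[
f\colon Y:=\lim_iPF^i\longrightarrow Y':=\lim_iPZ^i .
\]

We first show that $f$ is an equivalence. The map $\Gamma_nf$ is the limit over all $i$ and all $e\geq n$ of the maps $R_nP_ep^i$. By cofinality, it is the limit over large $i$ of the maps $R_nP_{j_i}p^i$. For $i\geq1$, the composite
\[
R_{j_i}F^i\xrightarrow{\ \gamma\ }P_{j_i}F^i\xrightarrow{P_{j_i}p^i}Z^i
\]
is $R_{j_i}p^i$, which is $j_{i-1}$-tight. As $\gamma$ is $j_i$-surjective, $P_{j_i}p^i$ is $j_{i-1}$-surjective by easy cancellation. It reflects invertibility of $j_{i-1}$-arrows, since all of these lift along $\gamma$. So $\Gamma_nf$ is an equivalence by Lemma~\ref{lem:tight}(1) and (3). Since $\Gamma$ is conservative, $f$ is an equivalence.

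Define a lax object $V$ by
\[
V_e=\emptyset\quad(e<j_0),\qquad V_{j_0}=Z^0,\qquad V_e=Z^{i+1}\quad(j_i<e\leq j_{i+1}).
\]
Its structure maps are $\sigma_{j_i}=s_i$, and identities in all other degrees $e\geq j_0$. By Lemma~\ref{lem:lax}, $Y'$ is also a limit of lax objects. Formula \eqref{eq:lax} and cofinality of the diagonal give
\[
\Map(V,Y')\simeq\lim_k\lim_i\Map(Z^i,P_{j_i}Z^k)\simeq\lim_i\Map(Z^i,Z^i).
\]
The transition maps on the right are $g\mapsto T_{j_i}(q_ig)\circ s_i$, so they send identities to identities up to homotopy. For a tower of animae, the map $\pi_0\lim\to\lim\pi_0$ is surjective. Hence there is a map $V\to Y'$ whose composite with $Y'\to PZ$ is the identity of $Z$ in degree $j_0$.

Because $f$ is an equivalence, this composite factors through $Pp\colon PF\to PZ$. Thus $P_{j_0}p$ has a section, and so does $P_dp\simeq P_dP_{j_0}p$.
\end{proof}

\begin{corollary}\label{cor:coind}
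Under the assumptions of Proposition~\ref{prop:split}, the $\infty$-category $\Gamma Y$ is coinductively complete for every $Y\in\Cat^T$.
\end{corollary}

\begin{proof}
Fix $d>r\geq0$, and let $e$ be an endomorphism of an object of $E$. We show that $\Sigma^re$ becomes invertible in $P_d\Sigma^rE$.

Let $B$ be the free category on one object and two endomorphisms $s,t$. Map it to $S^1\times E$ by $s\mapsto(1,e)$ and $t\mapsto(-1,e)$, where loops in the anima $S^1$ are named by their degree. Factor this map as
\[
B\to F\to S^1\times E,
\]
with the first map $1$-surjective and the second $2$-fully faithful. Then $F\to S^1$ is $1$-surjective, because $B\to S^1$ is. It is even $\infty$-surjective, because between parallel $1$-arrows it agrees with the projection $S^1\times E\to S^1$.

The $r$-category $\Sigma^rS^1\simeq\G_r\sqcup_{\partial\G_{r+1}}\G_r$ is compact. By Proposition~\ref{prop:split}, the map $P_d\Sigma^rF\to\Sigma^rS^1$ has a section. In particular, $P_d\Sigma^rF$ contains an invertible $(r+1)$-arrow $w\colon z\to z$ over a loop of degree $1$. Since $\gamma$ is $d$-surjective, we can lift $z$ and then $w$ to $\Sigma^rF$. The lift is the $r$-fold suspension of an endomorphism of degree $1$ in $F$. This lifts further to a word in $s$ and $t$, of some length $k\geq1$. Its image in $E$ is $e^k$. So $\Sigma^re^k$ becomes invertible in $P_d\Sigma^rE$, and hence so does $\Sigma^re$.

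Choose an arrow $v\colon1\to0$ in $E$, and apply this to $e=vu$ and to $e=uv$. We find that $\Sigma^ru$ becomes invertible in $P_d\Sigma^rE$ for all $d>r$, and therefore in $\Gamma P\Sigma^rE$. Every map $\Sigma^rE\to\Gamma Y$ factors through $\Gamma P\Sigma^rE$, so we conclude by Theorem~\ref{thm:ORW}(3).
\end{proof}

\subsection{Finitary functors}

Although $\Cat^\coind$ and $\Cat^L$ differ, finitary invariants cannot tell the two localizations apart.

\begin{proposition}\label{prop:finitary}
If a finitary functor $Q\colon\Cat^R\to\Cat_d$ inverts the $L_\coind$-equivalences, then it inverts the $L$-equivalences.
\end{proposition}

\begin{proof}
Consider the reduced power $X^*:=\colim_N\prod_{i\geq N}X$, with its diagonal $X\to X^*$. Let $K$ be the class of arrows of $X^*$ represented by sequences $(\eta_i)_i$ in which $\eta_i$ is $n_i$-invertible and $n_i\to\infty$. Choosing witnesses in each coordinate shows that every arrow in $K$ is invertible up to $K$. So $K$ consists of coinductive isomorphisms.

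Let $f\colon X\to X'$ be an $L$-equivalence. By compactness, a lifting problem of $\partial\G_k\to\G_k$ against $f^*$ comes from a sequence of lifting problems against $f$. By Theorem~\ref{thm:ORW}(1), we can solve the $i$-th of them up to an $i$-invertible arrow. This solves the original problem up to a coinductive isomorphism. Hence $f^*$ is an $L_\coind$-equivalence, and $Q(f^*)$ is invertible.

Since $Q$ is finitary, there is a natural map
\[
Q(X^*)\simeq\colim_NQ\Bigl(\prod_{i\geq N}X\Bigr)\longrightarrow(QX)^*,
\]
compatible with the diagonals. In the arrow category, the diagonal $Qf\to(Qf)^*$ thus factors through the equivalence $Q(f^*)$. Every lifting problem of $\partial\G_k\to\G_k$ against $Qf$ therefore becomes solvable against $(Qf)^*$. By compactness it is solvable against $\prod_{i\geq N}Qf$ for some $N$, and projecting to one factor solves it against $Qf$. So $Qf$ is an $\infty$-surjective map of $d$-categories, hence an equivalence.
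\end{proof}

\begin{corollary}\label{cor:nogo}
Let $T$ be any tower of retractions. If $\Gamma$ takes values in $\Cat^\coind$, then it takes values in $\Cat^L$. Consequently, $\Cat^T$ is not equivalent under $\Cat_{<\infty}$ to any full subcategory $\mathcal A$ with $\Cat^L\subsetneq\mathcal A\subseteq\Cat^\coind$. This applies to $\Cat^\omega$ and $\Cat^\coind$.
\end{corollary}

\begin{proof}
By adjunction, $P$ inverts the $L_\coind$-equivalences. By Proposition~\ref{prop:finitary}, each $P_d$ then inverts the $L$-equivalences, and hence so does $P$. Thus every $\Gamma Y$ is local for the $L$-equivalences. An equivalence $\Cat^T\simeq\mathcal A$ under $\Cat_{<\infty}$ would identify $\Gamma_n$ with $R_n$ by Lemma~\ref{lem:adjoints}. It would therefore identify $\Gamma$ with the inclusion of $\mathcal A$, contradicting the first statement.
\end{proof}

We can now prove the main theorem. Note that $\Map(P\G_k,Y)\simeq\Mor_k\Gamma Y$, so condition (1) below is condition (1) of Theorem~\ref{thmB}.

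\begin{theorem}\label{thm:unicity}
For a tower of truncations $T$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is conservative.
\item $\Cat^T$ is generated under colimits by $\Cat_{<\infty}$.
\item $\Gamma$ is fully faithful.
\item $P$ or $\Lambda$ is an equivalence.
\end{enumerate}
If they hold, then $P$ is an equivalence when all but finitely many $T_d$ are tight, and $\Lambda$ is an equivalence otherwise.
\end{theorem}

\begin{proof}
Assume (4). Then $\Gamma$ or $\rho$ is an equivalence. Since $\Gamma\rho\simeq R$ is fully faithful, (3) follows in both cases. If (3) holds, then $Y\simeq\colim_nP\Gamma_nY$ for all $Y$, which gives (2). Next, (2) implies (1): if $\Gamma f$ is invertible, then the objects $Y$ for which $\Map(Y,f)$ is invertible contain $\Cat_{<\infty}$ and are closed under colimits.

Finally, assume (1). If all but finitely many $T_d$ are tight, then $P$ is fully faithful by Proposition~\ref{prop:tight}. Its right adjoint is conservative, so it is an equivalence. Otherwise $\Gamma$ takes values in $\Cat^L$, by Corollaries~\ref{cor:coind} and~\ref{cor:nogo}. Theorem~\ref{thm:localization} then gives $\Gamma\simeq RL\Gamma\simeq R\Lambda$. Hence the reflective localization $\Lambda$ is conservative, so it is an equivalence.
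\end{proof}

\section{Mixing cores and localizations}

\subsection{Absolute classes}

\begin{definition}
An \emph{absolute class} $W$ assigns to each ordinary category $D$ a subcategory $W(D)$ containing all isomorphisms, such that every functor $D\to D'$ carries $W(D)$ into $W(D')$. It is \emph{finitary} if $D\mapsto W(D)$ preserves filtered colimits. It is \emph{connecting} if $W(\mathbb A)$ contains an arrow joining the two objects of the free category $\mathbb A$ on $0\rightleftarrows1$.
\end{definition}

\begin{construction}
The \emph{top hom-categories} of a $(d+1)$-category $C$ are the categories $C(x,y)$ for parallel $(d-1)$-arrows $x,y$; for $d=0$ we mean $C$ itself. A $(d+1)$-arrow is a \emph{$W$-arrow} if it lies in $W(hC(x,y))$. The $W$-arrows are closed under $\circ_d$. They are also closed under the other compositions, since these are functors of two variables between top hom-categories and $(f,g)=(f,\id)\circ(\id,g)$. So they define a subobject $C^W\subseteq C$, functorially in $C$. Put
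\[
T_d^WC:=L_d(C^W).
\]
The map $\gamma\colon R_dC=R_d(C^W)\to L_d(C^W)$ is $d$-surjective. Hence $T_d^W$ is a truncation if $W$ is finitary. The class of isomorphisms gives $R_d$, and the class of all arrows gives $L_d$. By Proposition~\ref{prop:surj}(3), for parallel $(d-1)$-arrows $x,y$ of $C$ we have
\begin{equation}\label{eq:components}
\pi_0\bigl((T_d^WC)(x,y)\bigr)\cong\{\text{connected components of }W(hC(x,y))\}.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:connecting}
Let $W$ be connecting, and let $D\to D'$ be a full and essentially surjective functor of ordinary categories. Then $W(D)\to W(D')$ is bijective on connected components.
\end{lemma}

\begin{proof}
Any two objects with arrows in both directions are joined by a $W$-arrow, since they are the images of $0$ and $1$ under a functor from $\mathbb A$. Suppose that some category has a $W$-arrow $x\to y$ but no arrow $y\to x$. It admits a functor to $[1]$ with $x\mapsto0$ and $y\mapsto1$, so $W$ consists of all arrows.

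Thus the components of $W(D)$ are either always the connected components of $D$, or always its strongly connected components. Both depend only on the poset reflection of $D$, on which our functor induces an isomorphism.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $T_d=T_d^{W_d}$ for a sequence of finitary absolute classes $W_d$. Then $\Lambda\colon\Cat^T\to\Cat^L$ is an equivalence if and only if infinitely many $W_d$ are connecting.
\end{theorem}

\begin{proof}
\emph{``If''.} Let $k>d$ be such that $W_k$ is connecting. We claim that $P_d$ sends $(k+1)$-surjective maps in $\Cat_{<\infty}$ to $k$-surjective maps. We follow such a map down the tower.
\begin{itemize}
\item Any truncation $T_e$ preserves $n$-surjective maps for $n\leq e$, by easy cancellation along $\gamma$. So we arrive at a $(k+1)$-surjective map $f$ of $(k+1)$-categories, and $T_kf$ is $k$-surjective.
\item By \eqref{eq:components} and Lemma~\ref{lem:connecting}, $T_kf$ is injective on isomorphism classes of parallel $k$-arrows. Hence this map of $k$-categories induces equivalences on the homotopy categories of the top hom-categories. For $e\leq k-2$, every $k$-surjective map of $(e+1)$-categories has the same property, since it is $2$-surjective on top hom-categories.
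\item A $k$-surjective map $g$ of $(e+1)$-categories with this property reflects $W_e$-arrows. Then $g^{W_e}$ is a base change of $g$, so $T_eg=L_e(g^{W_e})$ is $k$-surjective.
\end{itemize}
Applying the last point for $e=k-1,\dots,d$ proves the claim.

The $d$-th component of the counit $P\Gamma Y\to Y$ is the colimit over $m$ of the maps $P_d(\Gamma_mY\to Y_m)$. By Lemma~\ref{lem:projections} and the claim, it is $k$-surjective for arbitrarily large $k$, hence an equivalence. So $\Gamma$ is fully faithful. The claim, applied to the maps $R_mE\to*$, also shows that $P$ inverts $E\to*$. Thus $P$ is not an equivalence, and $\Lambda$ is one by Theorem~\ref{thm:unicity}.

\emph{``Only if''.} Suppose that no $W_d$ with $d\geq d_0\geq1$ is connecting. Define a strict $\omega$-category $H$ with one object as follows. For $k\geq1$, a $k$-arrow is a triple $(x,y,m)$ with parallel $(k-1)$-arrows $x,y$ as source and target and with $m\in\mathbb N$, where $m=0$ is allowed only if $x=y$. Identities have $m=0$, and all compositions add the numbers $m$. The only invertible arrows are the identities, so $H$ is gaunt and defines an $\infty$-category \cite{BSP}. The map $H\to*$ is $\infty$-surjective, so $\Lambda$ inverts $PH\to P*$. We show that this map is not invertible.

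Let $d\geq d_0$, let $D$ be a top hom-category of $R_{d+1}H$, and let $\epsilon$ be any function from the objects of $D$ to $\{0,1\}$. It extends to a functor $D\to\mathbb A$ that sends $(x,y,m)$ to the unique path of length $2m+\epsilon y-\epsilon x$ starting at $\epsilon x$. As $\epsilon$ is arbitrary and $W_d$ is not connecting, $W_d(D)$ consists of endomorphisms.

For $d_0\leq d\leq n$, we claim that $R_dH\to P_dR_nH$ sends distinct parallel $d$-arrows to non-isomorphic ones. This is clear for $d=n$. If it holds for $d+1$, then the $(d+1)$-surjective map $R_{d+1}H\to P_{d+1}R_nH$ induces equivalences on the homotopy categories of the top hom-categories. The claim for $d$ then follows from \eqref{eq:components} and the previous paragraph. Passing to the colimit over $n$, we see that $P_dH$ is not terminal.
\end{proof}

\begin{corollary}\label{cor:words}
Let $T_d\in\{L_d,R_d\}$ for all $d$. If $T_d=L_d$ infinitely often, then $\Lambda\colon\Cat^T\to\Cat^L$ is an equivalence. Otherwise $P\colon\Cat^R\to\Cat^T$ is an equivalence.
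\end{corollary}

\begin{proof}
The class of all arrows is connecting, which gives the first statement. In the second case the tower eventually agrees with the tower of cores.
\end{proof}

\begin{example}[A third limit]\label{ex:split}
Let every $W_d$ be the class of split monomorphisms. This class is absolute and finitary. It is not connecting, since the split monomorphisms of $\mathbb A$ are identities. So $\Lambda$ is not an equivalence.

Moreover, no $T_d$ with $d\geq1$ is tight. Indeed, let $C$ be the $d$-fold delooping of the category of finite sets under cartesian product. The split monomorphism $\{0\}\to\{0,1\}$ identifies the non-invertible $d$-arrow $\{0,1\}$ with the identity in $T_dC$. By the last assertion of Theorem~\ref{thm:unicity}, $\Gamma$ is not conservative.

Thus $\Cat^T$ is a presentable category that contains $\Cat_{<\infty}$ and has $\Cat^L$ as a proper reflective localization. It is not generated by $\Cat_{<\infty}$, so it is equivalent under $\Cat_{<\infty}$ to neither of the two standard limits.
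\end{example}

\subsection{Open questions}

Example~\ref{ex:junk} shows that Theorem~\ref{thmA} fails for general towers of retractions. For Theorem~\ref{thmB} we have only the partial result of Corollary~\ref{cor:nogo} in that generality.

\begin{question}
Does Theorem~\ref{thmB} hold for every tower of retractions?
\end{question}

Preservation of filtered colimits is used essentially in Proposition~\ref{prop:finitary}.

\begin{question}
If the $T_d$ are only required to be accessible, can their limit be $\Cat^\coind$, or another localization strictly between $\Cat^L$ and $\Cat^R$?
\end{question}

\end{document}
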